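# A short proof of the Lüscher–Mack theorem for Banach–Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merigon and Neeb proved that a smooth non-degenerate $*$-representation of a Banach–Olshanski semigroup continues analytically to a unitary representation of the dual group. The known proofs build a Lie algebra of unbounded operators, prove essential self-adjointness, and apply an integrability criterion. We prove the same theorem without these steps. The unitaries are read off from one norm-convergent power series, and the group law follows from the chain rule and the identity theorem.

## 1. Introduction

### The theorem

Let $G$ be a Banach–Lie group with an involutive automorphism $\theta$, and let $\mathfrak g=\mathfrak h\oplus\mathfrak q$ be the decomposition of its Lie algebra into the $\pm1$-eigenspaces. Write $e^x$ for the exponential function of $G$, and put $g^*=\theta(g)^{-1}$ and $H_G=(G^\theta)_0$. Let $W\subseteq\mathfrak q$ be a non-empty open convex $\operatorname{Ad}(H_G)$-invariant cone. Assume that $(h,y)\mapsto he^y$ is an analytic diffeomorphism of $H_G\times W$ onto an open subsemigroup $S_G$ of $G$.

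The *Olshanski semigroups* $S=S_H(W)$ are defined as follows [MN, Appendix A]. One lifts the multiplication, the involution, the exponential map and the action of $H_G$ to the universal covers $\widetilde S$ of $S_G$ and $\widetilde H$ of $H_G$. Then $S=\widetilde S/\Gamma$ and $H=\widetilde H/\Gamma$, where $\Gamma\subseteq\widetilde H$ is a discrete central subgroup acting trivially on $\mathfrak q$. We write $\exp$ for the exponential maps $W\to S$ and $\mathfrak h\to H$. As in $S_G$,

$$
(hb)^*(hb')=b^*b',\qquad(\exp y)^*=\exp y,\qquad \exp(sy)\exp(ty)=\exp((s+t)y)
\tag{1}
$$

for $h\in H$, $b,b'\in S$, $y\in W$ and $s,t>0$.

Let $\rho:S\to B(\mathcal H)$ be a strongly continuous $*$-representation on a complex Hilbert space. It is *non-degenerate* if $\rho(S)\mathcal H$ spans a dense subspace. It is *smooth* if the space $\mathcal H^\infty$ of vectors $v$ with smooth orbit map $b\mapsto\rho(b)v$ is dense. Smoothness of a unitary group representation is defined in the same way.

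Suppose $\rho$ is non-degenerate. By the first identity in (1), the rule $\rho_H(h)\rho(b)v=\rho(hb)v$ preserves inner products. It therefore defines a strongly continuous unitary representation $\rho_H$ of $H$. For $k\in\mathfrak h$, let $A_k$ be the skew-adjoint generator of $\rho_H(\exp tk)$. For $y\in W$, let $A_y$ be the self-adjoint generator of $\rho(\exp ty)$, which exists by Lemma 1 below. These are the operators denoted $\overline{\mathrm d\rho}(\cdot)$ in [MN].

**Theorem** (the main theorem of [MN]). *Let $G_c$ be a connected, simply connected Banach–Lie group with Lie algebra $\mathfrak g_c=\mathfrak h\oplus i\mathfrak q$. Let $\rho:S\to B(\mathcal H)$ be a non-degenerate, strongly continuous, smooth $*$-representation. Then there is a unique smooth unitary representation $\pi$ of $G_c$ on $\mathcal H$ whose smooth vectors lie in the domain of $A_x$ for every $x\in\mathfrak h\cup W$, and which satisfies*

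$$
\mathrm d\pi(k+iy)\subseteq A_k+iA_y\qquad(k\in\mathfrak h,\ y\in W).
\tag{2}
$$

### Earlier proofs

The finite-dimensional theorem is due to Lüscher and Mack [LM]; see also [HN], and [FOS, Jo] for local versions. Their proof uses coordinates of the second kind, which are not available in infinite dimensions.

Merigon and Neeb [MN] proved the Banach case. They decompose $\rho$ into cyclic pieces, realize each piece in a reproducing kernel space, and let $\mathfrak g_c$ act there by Lie derivatives. Essential self-adjointness comes from Fröhlich's theorem [Fr]. Invariance of the domain and the commutation relations come from analytic continuation and Trotter's formula. The representation is then integrated by Merigon's criterion [Me], which itself uses Neeb's characterization of smooth vectors [Ne].

The simplest earlier proof of the Banach case known to me is that of Merigon, Neeb and Ólafsson [MNO]. It applies more generally to smooth positive definite kernels, a setting not treated here. It still rests on reproducing kernel spaces, Fröhlich's theorem and Merigon's criterion. Oeh's extension [Oe] to more general finite-dimensional semigroups uses Fröhlich's theorem and Simon's exponentiation theorem.

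### What is new

The contribution of this paper is a proof of the full theorem that uses none of the results just listed. It needs no cyclic decomposition, no reproducing kernel space, no self-adjointness criterion and no integrability criterion. The representation $\pi$ is constructed with bounded operators only.

The idea is as follows. Suppose for the moment that $S\subseteq G$, and fix $a\in\exp W$. The map $y\mapsto\rho(e^ya)$ extends to a norm-holomorphic map $\Phi$ near $0\in\mathfrak q_{\mathbb C}$, and $\Phi(iy)=U(iy)\rho(a)$ with $U(iy)$ unitary. To multiply these unitaries, one would like to continue the relation $e^xe^y=e^pe^k$, with $x,y,p\in\mathfrak q$ and $k\in\mathfrak h$, to imaginary $x,y$. This cannot be done directly, because $k$ passes through $\mathfrak h_{\mathbb C}$ and $\rho$ need not be analytic in the directions of $\mathfrak h$. We instead differentiate the relation once and hold the group variable fixed. The resulting identity is holomorphic, so it can be continued and then integrated again. This is Lemma 5, the main new step.

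Several ingredients are classical. The estimate in Lemma 3 is Bernstein's argument that positivity of derivatives forces analyticity [Be]. Combining analytic continuation with the Campbell–Hausdorff formula goes back to [LM]. Defining $\pi$ in a product chart and checking the group law by differentiation is as in [FSSS, Me]. The elementary Lemma 1 is also in [MN], and we include a proof.

## 2. Preliminaries

"Small" means lying in a sufficiently small neighbourhood of $0$. These neighbourhoods never depend on a vector of $\mathcal H$. We norm $\mathfrak g_{\mathbb C}$ so that taking real or imaginary parts does not increase norms. A bar denotes conjugation with respect to $\mathfrak g$.

### Three facts from Lie theory

We use the following textbook facts [Bo, Chapters II and III].

**(L1)** The Campbell–Hausdorff product $x\bullet y$ is holomorphic near $0$ in $\mathfrak g_{\mathbb C}\times\mathfrak g_{\mathbb C}$. Its restrictions give the multiplications of $G$, $G_c$ and $H$ in exponential coordinates.

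**(L2)** For a smooth curve $k(s)$ in $\mathfrak g$, the right logarithmic derivative of $e^{k(s)}$ is
$$
\Big(\frac{d}{ds}e^{k(s)}\Big)e^{-k(s)}=\int_0^1e^{\lambda\operatorname{ad}k(s)}k'(s)\,d\lambda .
$$

**(L3)** (Monodromy.) Let $f$ map a neighbourhood of $1$ in a connected, simply connected Banach–Lie group into an abstract group, with $f(gg')=f(g)f(g')$ for $g,g'$ near $1$. Then $f$ agrees near $1$ with a homomorphism of the whole group.

By the inverse function theorem, $(p,k)\mapsto p\bullet k$ is biholomorphic near $0$ as a map $\mathfrak q_{\mathbb C}\times\mathfrak h_{\mathbb C}\to\mathfrak g_{\mathbb C}$. By the same theorem, its restrictions $\mathfrak q\times\mathfrak h\to\mathfrak g$ and $i\mathfrak q\times\mathfrak h\to\mathfrak g_c$ are local diffeomorphisms at $0$. So for small $x,y\in\mathfrak q_{\mathbb C}$ we can write

$$
x\bullet y=P(x,y)\bullet K(x,y),
\tag{3}
$$

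where $P$ and $K$ are holomorphic with values in $\mathfrak q_{\mathbb C}$ and $\mathfrak h_{\mathbb C}$. The pair $(P,K)$ maps $\mathfrak q\times\mathfrak q$ into $\mathfrak q\times\mathfrak h$, and $i\mathfrak q\times i\mathfrak q$ into $i\mathfrak q\times\mathfrak h$. Also $P(0,y)=y$ and $K(0,y)=0$.

### The representation near one point

Composing $\rho$ with $\widetilde S\to S$ changes neither the hypotheses nor the operators $A_x$. We may therefore assume that $S=\widetilde S$ and $H=\widetilde H$. Let $\operatorname{pr}:S\to S_G$ be the covering homomorphism.

**Lemma 1.** *Let $y\in W$. Then $\exp(ty)b\to b$ as $t\downarrow0$, for every $b\in S$. The operator $\rho(\exp y)$ is positive and injective, and $\rho(\exp ty)=e^{tA_y}$ for $t>0$, with $A_y$ self-adjoint and bounded above.*

*Proof.* By homotopy lifting, there is a continuous map $c:[0,\infty)\times W\times S\to S$ with $\operatorname{pr}c(t,y,b)=e^{ty}\operatorname{pr}(b)$ and $c(0,y,b)=b$. On the connected set where $t>0$, the map $\exp(ty)b$ is another lift of the same map. Both lifts equal $\exp((t+1)y)$ when $b=\exp y$, so they coincide. This proves the first assertion.

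By (1), $\rho(\exp ty)$ is the square of the self-adjoint operator $\rho(\exp(ty/2))$. So it is positive, and these two operators have the same kernel. Hence $\rho(\exp y)v=0$ implies
$$
\langle v,\rho(b)w\rangle=\lim_{n\to\infty}\langle v,\rho(\exp(2^{-n}y))\rho(b)w\rangle=0
$$
for all $b$ and $w$, and so $v=0$. Put $A_y=\log\rho(\exp y)$. Then $\rho(\exp ty)=e^{tA_y}$ for dyadic $t>0$ by uniqueness of positive square roots, and for all $t>0$ by continuity. ∎

Fix $y_0\in W$, and put $a=e^{y_0}\in G$ and $\tilde a=\exp y_0\in S$. For $g$ near $1\in G$, let $j(g)$ be the point of $S$ near $\tilde a$ that lies over $ga$. Define

$$
T=\rho(\tilde a),\qquad R(g)=\rho(j(g)),\qquad Q(g)=R(a^{-1}ga),\qquad \sigma_k=\rho_H(\exp k)\quad(k\in\mathfrak h).
$$

The operator $T=R(1)$ is self-adjoint and injective, so it has dense range. **It can therefore be cancelled on either side of an identity between bounded operators.** Moreover, $T^2\mathcal H^\infty$ is dense.

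For $v\in\mathcal H^\infty$, the maps $R(\cdot)v$ and $Q(\cdot)v$ are smooth. The function $\|R(\cdot)\|$ is bounded near $1$, since by the uniform boundedness principle it is bounded on every sequence converging to $1$.

**Lemma 2.** *For $g,g'$ near $1$ and small $k\in\mathfrak h$,*

$$
R(g)^*R(g')=TR(g^*g'),\tag{4}
$$
$$
R(g)Q(g')=R(gg')T,\tag{5}
$$
$$
\sigma_kR(g)=R(e^kg).\tag{6}
$$

*For each $y\in W$ and all sufficiently small $t>0$,*

$$
R(e^{ty})=e^{tA_y}T.\tag{7}
$$

*Proof.* We have
$$
j(g)^*j(g')=\tilde a\,j(g^*g'),\qquad j(g)\,j(a^{-1}g'a)=j(gg')\,\tilde a,\qquad (\exp k)\,j(g)=j(e^kg).
$$
Indeed, in each equation the two sides are continuous lifts of the same map into $S_G$, and they agree at $g=g'=1$, $k=0$. Applying $\rho$ gives (4)–(6).

The point $\exp(ty)\tilde a$ lies over $e^{ty}a$ and tends to $\tilde a$ as $t\downarrow0$. So it equals $j(e^{ty})$ for small $t>0$, which gives (7). ∎

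## 3. A power series and its unitaries

**Lemma 3.** *There is a norm-holomorphic map $\Phi$ from a ball around $0$ in $\mathfrak q_{\mathbb C}$ to $B(\mathcal H)$ such that $\Phi(y)=R(e^y)$ for all $y\in\mathfrak q$ in that ball.*

*Proof.* Choose $r,M>0$ such that (4) and the bound $\|R(g)\|\le M$ hold for all $g,g'\in\{e^y:y\in\mathfrak q,\ \|y\|<3r\}$. Fix a unit vector $v\in\mathcal H^\infty$ and $y\in\mathfrak q$ with $\|y\|\le r$. For $|t|<3$ put
$$
u(t)=R(e^{ty})v,\qquad f(t)=\|u(t)\|^2\le M^2 .
$$
By (4), $\langle u(s),u(t)\rangle=f\big(\tfrac{s+t}2\big)$. Differentiating $n$ times in each variable and setting $s=t$ gives
$$
f^{(2n)}(t)=4^n\|u^{(n)}(t)\|^2\ge0 .
$$
Let $|t|\le1$, and expand $f(t\pm1)$ about $t$ to order $2n+1$. Both Lagrange remainders are non-negative, and the odd terms cancel in the sum. Since $\binom{2n}{n}\le4^n$, we get
$$
M^2\ \ge\ \frac{f(t+1)+f(t-1)}2\ \ge\ \frac{f^{(2n)}(t)}{(2n)!}\ \ge\ \Big(\frac{\|u^{(n)}(t)\|}{n!}\Big)^2 .
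$$
Thus $\|u^{(n)}\|\le M\,n!$ on $[-1,1]$. In particular, the Taylor series of $u$ at $0$ converges to $u$ on $(-1,1)$.

For any $v\in\mathcal H^\infty$, let $B_n(y_1,\dots,y_n)v$ be $1/n!$ times the $n$-th derivative at $0$ of the smooth map $\mathfrak q\ni y\mapsto R(e^y)v$. It is linear in $v$, and symmetric and $n$-linear in the $y_j$. We have just shown that
$$
\|B_n(y,\dots,y)v\|\le Mr^{-n}\|y\|^n\|v\|,\qquad R(e^y)v=\sum_{n\ge0}B_n(y,\dots,y)v\quad\text{if }\|y\|<r .
$$
The polarization identity reads
$$
2^nn!\,B_n(y_1,\dots,y_n)=\sum_{\varepsilon\in\{\pm1\}^n}\varepsilon_1\cdots\varepsilon_n\,B_n(y_\varepsilon,\dots,y_\varepsilon),\qquad y_\varepsilon=\sum_j\varepsilon_jy_j .
$$
Since $n^n/n!\le3^n$ and $\mathcal H^\infty$ is dense, $B_n$ defines an $n$-linear map $\mathfrak q^n\to B(\mathcal H)$ of norm at most $M(3/r)^n$. Its complex multilinear extension has norm at most $M(6/r)^n$. So $\Phi(z)=\sum_nB_n(z,\dots,z)$ has the required properties on $\|z\|<r/6$. ∎

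Put
$$
\Lambda(x,y)=\Phi(\bar x)^*\,\Phi(y).
$$
This function is holomorphic in $(x,y)$ near $0\in\mathfrak q_{\mathbb C}\times\mathfrak q_{\mathbb C}$.

**Lemma 4.** *For small $x\in i\mathfrak q$ there is a unique unitary $U(x)$ with $\Phi(x)=U(x)T$. For small $x\in i\mathfrak q$ and $k\in\mathfrak h$,*

$$
\Phi(x)Q(e^k)=U(x)\sigma_kT^2,\tag{8}
$$
$$
\sigma_kU(x)=U(e^{\operatorname{ad}k}x)\,\sigma_k .\tag{9}
$$

*Proof.* Let $y\in\mathfrak q$ be small. By (4), $\Lambda(sy,ty)=T\Phi((s+t)y)$ for $s,t\in(-2,2)$. By the identity theorem this holds for all complex $s,t$ with $|s|,|t|<2$. With $x=iy$, the cases $(s,t)=(-i,i)$ and $(-i,0)$ read
$$
\Phi(x)^*\Phi(x)=T^2,\qquad\Phi(x)^*T=T\Phi(-x).
$$
The first identity says that $Tv\mapsto\Phi(x)v$ extends to an isometry $U(x)$ of $\mathcal H$. The second, after cancelling $T$, says that $U(x)^*=U(-x)$. So $U(x)^*$ is also an isometry, and $U(x)$ is unitary.

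By (5) and (6), $TQ(e^k)=R(e^k)T=\sigma_kT^2$. This gives (8).

For small $x\in\mathfrak q$, (5) and (6) also give
$$
\sigma_k\Phi(x)T=R(e^ke^x)T=\Phi(e^{\operatorname{ad}k}x)\,Q(e^k).
$$
The outer terms are holomorphic in $x$, so they also agree for small $x\in i\mathfrak q$. Applying (8) and cancelling $T^2$ yields (9). ∎

## 4. The product formula

**Lemma 5.** *For small $x,y\in\mathfrak q$,*

$$
U(ix)\,U(iy)=U\big(P(ix,iy)\big)\,\sigma_{K(ix,iy)} .\tag{10}
$$

*Proof.* By (4) and (5), there are a ball $\mathcal B$ around $0$ in the domain of $\Phi$ and an open neighbourhood $V$ of $1\in G$ such that

$$
\Lambda(z,z')\,Q(g)=T\,R(e^ze^{z'}g)\,T\qquad(z,z'\in\mathcal B\cap\mathfrak q,\ g\in V).
\tag{11}
$$

In particular, the left side depends only on the product $e^ze^{z'}g$.

On the bidisc $\Delta=\{(s,t)\in\mathbb C^2:|s|,|t|<2\}$, define the holomorphic functions
$$
p(s,t)=P(sx,ty),\qquad k(s,t)=K(sx,ty),
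$$
$$
L(s,t)=\Lambda\big(-sx,\,p(s,t)\big),\qquad \delta(s,t)=\int_0^1e^{\lambda\operatorname{ad}k(s,t)}\,\partial_sk(s,t)\,d\lambda .
$$
Here we take $x,y$ so small that $sx$ and $p(s,t)$ lie in $\mathcal B$ throughout $\Delta$, and that $e^{k(s,t)}\in V$ whenever $k(s,t)\in\mathfrak h$.

Fix $v\in\mathcal H^\infty$, and consider the smooth map $\xi(g)=Q(g)v$ on $V$. For $g\in V$, let $\xi'(g):\mathfrak g_{\mathbb C}\to\mathcal H$ be the complex linear extension of the bounded real linear map
$$
\mathfrak g\ni z\longmapsto\frac{d}{d\lambda}\Big|_{\lambda=0}\xi(e^{\lambda z}g).
$$
For each **fixed** $g\in V$, the function
$$
E_g(s,t)=\partial_sL(s,t)\,\xi(g)+L(s,t)\,\xi'(g)\,\delta(s,t)
$$
is holomorphic on $\Delta$. This requires no analyticity of $\xi$.

*Real parameters.* Let $s_0,t\in(-2,2)$. For real $s$ near $s_0$ put
$$
g(s)=e^{k(s,t)}e^{-k(s_0,t)}g\in V .
$$
Then $g(s_0)=g$, and by (L2) the right logarithmic derivative of $g(s)$ is $\delta(s,t)$. By (3), the product
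$$
e^{-sx}\,e^{p(s,t)}\,g(s)=e^{ty}\,e^{-k(s_0,t)}\,g
$$
does not depend on $s$. By (11), neither does $L(s,t)\xi(g(s))$. Its derivative at $s_0$ is $E_g(s_0,t)$. Thus $E_g$ vanishes at all real points of $\Delta$, and the identity theorem gives
$$
E_g=0\quad\text{on }\Delta,\qquad\text{for every }g\in V .
$$

*Imaginary parameters.* For $0\le\tau\le1$ we have $p(i\tau,i)\in i\mathfrak q$ and $k(i\tau,i)\in\mathfrak h$. So $g_\tau=e^{k(i\tau,i)}$ is a smooth curve in $V$. By (L2), its right logarithmic derivative is $i\delta(i\tau,i)$. The chain rule gives
$$
\frac{d}{d\tau}\Big(L(i\tau,i)\,\xi(g_\tau)\Big)=i\,E_{g_\tau}(i\tau,i)=0 .
$$
By the definition of $\Lambda$ and by (8),
$$
L(i\tau,i)\,\xi(g_\tau)=T\,U(i\tau x)^*\,U\big(p(i\tau,i)\big)\,\sigma_{k(i\tau,i)}\,T^2v .
$$
Since $p(0,i)=iy$ and $k(0,i)=0$, comparing $\tau=1$ with $\tau=0$ gives
$$
T\,U(ix)^*\,U\big(P(ix,iy)\big)\,\sigma_{K(ix,iy)}\,T^2v=T\,U(iy)\,T^2v .
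$$
As $T$ is injective and $T^2\mathcal H^\infty$ is dense, (10) follows. ∎

## 5. Proof of the theorem

Write $\exp_c$ for the exponential function of $G_c$.

**Construction.** The map $(x,k)\mapsto\exp_cx\,\exp_ck$ is a diffeomorphism from a neighbourhood of $0$ in $i\mathfrak q\times\mathfrak h$ onto a neighbourhood of $1$ in $G_c$. In this chart define
$$
\pi(\exp_cx\,\exp_ck)=U(x)\,\sigma_k .
$$
Let $x,y\in i\mathfrak q$ and $k,l\in\mathfrak h$ be small, and put $y'=e^{\operatorname{ad}k}y$. By (L1) and (3),
$$
(\exp_cx\,\exp_ck)(\exp_cy\,\exp_cl)=\exp_cP(x,y')\ \exp_c\big(K(x,y')\bullet k\bullet l\big).
$$
By (9), (10) and the fact that $\rho_H$ is a representation,
$$
U(x)\sigma_k\,U(y)\sigma_l=U(x)U(y')\,\sigma_k\sigma_l=U\big(P(x,y')\big)\,\sigma_{K(x,y')\bullet k\bullet l}.
$$
So $\pi$ is multiplicative near $1$. By (L3), it agrees near $1$ with a homomorphism from $G_c$ to the unitary group of $\mathcal H$, which we again call $\pi$.

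**Smoothness.** For $v\in\mathcal H^\infty$, formula (8) reads
$$
\pi(\exp_cx\,\exp_ck)\,T^2v=\Phi(x)\,Q(e^k)v .
$$
The right side is smooth in $(x,k)$, because $\Phi$ is norm-holomorphic. So the orbit map of $T^2v$ is smooth near $1$, and by translation it is smooth everywhere. These vectors are dense and $\pi$ is unitary. Hence $\pi$ is strongly continuous and smooth.

**Generators.** Let $y\in W$. By (7), $\Phi(zy)=e^{zA_y}T$ for small real $z>0$. Since $A_y$ is self-adjoint and bounded above, $e^{zA_y}$ is holomorphic for $\operatorname{Re}z>0$ and strongly continuous for $\operatorname{Re}z\ge0$. The identity therefore holds for all small $z$ with $\operatorname{Re}z\ge0$. Taking $z=it$ and cancelling $T$ gives $U(ity)=e^{itA_y}$ for small real $t$. Thus

$$
\pi(\exp_c(ity))=e^{itA_y}\quad(y\in W),\qquad \pi(\exp_c(tk))=\rho_H(\exp tk)=e^{tA_k}\quad(k\in\mathfrak h)
\tag{12}
$$

for small $t$, and by the group property for all $t\in\mathbb R$.

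Let $w$ be a smooth vector of $\pi$. Differentiating (12) shows that $w$ lies in the domains of $A_k$ and $A_y$, with $\mathrm d\pi(k)w=A_kw$ and $\mathrm d\pi(iy)w=iA_yw$. Adding these gives (2).

**Uniqueness.** Let $\pi'$ be another representation with the stated properties. Taking $k=0$ in (2), and then subtracting, gives $\mathrm d\pi'(iy)\subseteq iA_y$ and $\mathrm d\pi'(k)\subseteq A_k$.

Let $z\in\mathfrak h\cup iW$, and let $w$ be a smooth vector of $\pi'$. The curve $w(t)=\pi'(\exp_c tz)w$ consists of smooth vectors of $\pi'$. By (12), it satisfies $w'(t)=Xw(t)$, where $X$ is the generator of $\pi(\exp_c tz)$. So $\pi(\exp_c(-tz))w(t)$ has derivative zero. Since such $w$ are dense, $\pi'(\exp_cz)=\pi(\exp_cz)$.

The subgroup on which $\pi$ and $\pi'$ agree therefore contains $\exp_c(iW)\exp_c(\mathfrak h)$. This set has interior points in the chart above, because the open cone $W$ meets every neighbourhood of $0$ in $\mathfrak q$. Since $G_c$ is connected, $\pi'=\pi$. ∎
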